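\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{{\noindent\bf Proof:\/} }{\hfill$\Box$\vskip 0.1in}

\newcommand{\mycase}[1]{{\underline{Case~#1}:}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calR}{{\cal R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\before}{\lhd}
\newcommand{\beforeeq}{\unlhd}
\newcommand{\Shift}{{\mbox{\sf ShiftDown}}}
\newcommand{\Disc}{{\mbox{\sf Discount}}}
\newcommand{\Rmix}{{\mbox{\sf RMix}}}
\newcommand{\MarkAndPick}{{\mbox{\sf MarkAndPick}}}
\newcommand{\cobl}{c_{\mathrm{obl}}}
\newcommand{\cad}{c_{\mathrm{ad}}}

\title{Whac-a-Mole with Virtual Weights:\\
Better Algorithms for Dynamic Queues and Packet Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

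\maketitle

\begin{abstract}
We study the online problem of collecting weighted items, one per step, from a
\emph{dynamic queue}: a list in which items may be inserted anywhere and
prefixes may be deleted without warning. We give a deterministic algorithm with
competitive ratio $\sqrt3\approx1.732$. The best ratio known before was
$\approx1.897$, and it was $\approx1.737$ even for queues without insertions.
We also give randomized algorithms with ratio $1.52$ against an oblivious
adversary and $1.565$ against an adaptive-online adversary. These apply to
bounded-delay packet scheduling, where they improve the long-standing bound of
$\e/(\e-1)\approx1.582$ in both adversary models.
\end{abstract}

\section{Introduction}

Picture a shelf of perishable goods, sorted by expiry date, from which the dates
have been rubbed off. A customer who may take one article a day has to choose
between a valuable article at the back and a cheaper one at the front, without
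knowing how long either will last.

Formally, the shelf is a list $\calS$ of weighted items, called a \emph{dynamic
queue}. Between two steps, a prefix of $\calS$ may be deleted and new items may
be inserted at arbitrary positions. In each step an algorithm may collect one
item of $\calS$ that it has not collected before, and its gain is the total
weight collected. The problem was introduced by Bienkowski
et~al.~\cite{Mole} as a form of the game whac-a-mole. The following special
cases have received attention.

\emph{FIFO and Decremental Queues:} In a FIFO queue, new items are appended at
the end. In a decremental queue, there are no insertions after the first step.

\emph{Bounded-Delay Packet Scheduling:} The items are packets, listed by
deadline, and each deadline is revealed when the packet
arrives~\cite{Hajek,KLMPSS}. An algorithm for dynamic queues is thus a packet
scheduler that looks only at the order of the deadlines.

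For deterministic algorithms, the greedy rule has competitive ratio $2$. The
ratios obtained in~\cite{Mole} are $\approx1.737$ for decremental queues, $1.8$
for FIFO queues, and $\phi\approx1.618$ when the weights are non-decreasing
along the queue (see also~\cite{Incr}). The general case was left open there.
It was later brought down to $\approx1.897$ in~\cite{Queue}, and to our
knowledge neither this bound nor the bound for decremental queues has been
improved since. The best lower bound is $\approx1.637$~\cite{Mole,Queue}. So the
problem is strictly harder than packet scheduling, whose optimal deterministic
ratio is $\phi$~\cite{Hajek,VCJS}.

For randomized algorithms, the best ratio known for either problem has been
$\e/(\e-1)$. It is attained by Algorithm~{\Rmix} of Chin et~al.~\cite{CCFJST},
also against an adaptive-online adversary~\cite{BCJ,Jez}; see~\cite{VCJS,GAP}
for recent accounts. For dynamic queues and this adversary, no memoryless
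algorithm does better~\cite{Mole}. For unrestricted algorithms, the lower bounds
inherited from packet scheduling are $5/4$ against an oblivious
adversary~\cite{ChinFung} and $4/3$ against an adaptive-online one~\cite{BCJ}.

\smallskip
\emph{Our results.}
Our main result is a deterministic $\sqrt3$-competitive algorithm for arbitrary
dynamic queues (Theorem~\ref{thm:det}). It also improves the known bounds for
FIFO and decremental queues. The algorithm stores one number per item and makes
one scan of the queue per step.

We then show that $\e/(\e-1)$ can be beaten by remembering one bit per item. We
obtain ratio $1.52$ against an oblivious adversary (Theorem~\ref{thm:obl}) and
$1.565$ against an adaptive-online adversary (Theorem~\ref{thm:ad}). As far as
we know, these are the first ratios below $\e/(\e-1)$ for general instances of
packet scheduling. The second one also shows that the lower bound
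of~\cite{Mole} for memoryless algorithms does not extend to algorithms with
memory. We do not determine the optimal ratio in any of the three models.

All our algorithms give each item a \emph{virtual weight}, which may drop below
its true weight. An item whose virtual weight has dropped is worth more than it
appears to be, and the surplus covers items that we have collected but the
adversary has not. Several ingredients come from earlier work. Collecting the
earliest item above a threshold is the basis of the algorithms
in~\cite{CCFJST,Mole}, and {\MarkAndPick}~\cite{Mole,Incr} already lets the
threshold depend on the past. Vesel\'y et~al.~\cite{VCJS} use modified weights
as memory, although they increase them. Je\.z~\cite{Jez} randomizes over the
chain of undominated items. Our tokens refine the credits of~\cite{Mole} and the
technique of modifying the adversary's buffer~\cite{LSS,BCJ}.

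The calculations behind the two randomized ratios are given in the appendix.

\section{Preliminaries}

We use the terminology of~\cite{Mole}. An item is \emph{active} from its
insertion to its deletion, and \emph{pending} while it is active and not
collected by the online algorithm. We write $a\before b$ if $a$ precedes $b$ in
the queue. The weight of $x$ is $w_x$; items of weight zero can be ignored, so
we assume $w_x>0$. Instances have a bounded number of steps and items. We write
$z^+=\max(z,0)$, and $[P]$ is $1$ if $P$ is true and $0$ otherwise.

An algorithm is \emph{$\calR$-competitive} if the adversary's expected gain
never exceeds $\calR$ times its own expected gain. An \emph{oblivious} adversary
fixes the instance in advance and gains the offline optimum. This is also the
benchmark for deterministic algorithms. An \emph{adaptive-online} adversary
builds the instance and its own solution step by step. In each step it knows the
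algorithm's earlier moves, but not the current one.

\paragraph{Records.}
Each pending item $x$ has a virtual weight $v_x>0$, equal to $w_x$ when $x$ is
inserted. We call $x$ a \emph{record} if $v_x>v_y$ for all pending
$y\before x$. In a given step, the records are denoted
$x_1\before\dots\before x_k$, and we put
\[
V_i=v_{x_i},\qquad W_i=w_{x_i},\qquad V_0=0 .
\]
These symbols always refer to the values before the algorithm's move, so
$V_0<V_1<\dots<V_k$. The \emph{index} of a pending item $x$ is the largest $i$
with $x_i\beforeeq x$. An item $x$ of index $i$ satisfies $v_x\le V_i$.

\paragraph{Tokens.}
Fix an instance and an optimal solution, which the adversary follows. To account
for its gain we use \emph{tokens}, which exist only in the analysis. Each token
is held by an active item, and tokens obey three rules.
\begin{description}
\item{(T1)} When an item that the adversary is going to collect is inserted, we
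may create one token, held by that item. Tokens are not created in any other way.
\item{(T2)} In each step, if there are any tokens, we destroy one of those held
by the earliest holder.
\item{(T3)} At any time, we may destroy a token or move it to a later item.
\end{description}

\begin{lemma}\label{lem:tokens}
Under these rules, no item is deleted while it holds a token, and no token is
left after the last step.
\end{lemma}

\begin{proof}
Let $F$ be the set of active items that the adversary has yet to collect. We
maintain an injection $\pi$ from the tokens to $F$ such that $\pi(t)$ is equal
to or precedes the holder of $t$. In (T1) we map the new token to its holder.
Rule (T3) preserves the property.

Consider a step, and let $t_0$ be the token destroyed in (T2). If the adversary
collects an item $\pi(t)$ with $t\ne t_0$, we redefine $\pi(t)$ as $\pi(t_0)$.
This is valid because the holder of $t_0$ is not later than the holder of $t$.
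Otherwise $\pi$ needs no change.

No item of $F$ is ever deleted. Since only prefixes are deleted, the same is
true of the holders. After the last step $F$ is empty, so there are no tokens.
\end{proof}

In our proofs, all holders are pending at the beginning of each step. Steps
without pending items therefore have no tokens and can be ignored.

\section{Dynamic Queues---Deterministic Algorithms}

In this section $\calR=\sqrt3$. The algorithm scans the records from last to
first. It passes over a record if the preceding one is heavy enough to be
collected instead, and each record passed over inherits the virtual weight of
its predecessor.

\paragraph{Algorithm~{\Shift}:}
\begin{center}
\begin{minipage}{4.5in}
\begin{tabbing}
\hspace{0.3in}\=\kill
In each step in which some item is pending:\\
\> let $x_1\before\dots\before x_k$ be the records\\
\> let $\ell\in\{1,\dots,k\}$ be the largest index with
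   $V_{\ell-1}<\max(W_\ell,V_k)/\calR$\\
\> collect $x_\ell$\\
\> for $i=\ell+1,\dots,k$, set $v_{x_i}\leftarrow V_{i-1}$
\end{tabbing}
\end{minipage}
\end{center}

The index $\ell$ exists because $V_0=0$.

\begin{fact}\label{fact:basic}
Every pending item $x$ satisfies $w_x/\calR\le v_x\le w_x$, and in every step
$V_\ell\ge V_k/\calR$.
\end{fact}

\begin{proof}
For $i>\ell$, the choice of $\ell$ gives $V_{i-1}\ge\max(W_i,V_k)/\calR$. Thus
the update preserves the first claim. The second claim is trivial if $\ell=k$,
and otherwise it follows by taking $i=\ell+1$.
\end{proof}

\emph{Basic idea:}
We cut each of the adversary's items into horizontal slices and represent each
slice by a token. Rule (T2) then costs at most $V_k$ per step. The difficulty is
that $x_\ell$ may still hold slices up to height $V_{\ell-1}$ when we collect
it. We distribute these among the later records, which have just been lowered
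and so have a surplus. A slice is only given to a record whose virtual weight
will never fall below it. Hence the slice stays hidden, and it never increases
the cost of (T2).

\begin{theorem}\label{thm:det}
Algorithm~{\Shift} is $\sqrt3$-competitive for dynamic queues.
\end{theorem}

\begin{proof}
For each \emph{level} $\theta>0$ we run a separate system of tokens, called
$\theta$-tokens. In (T1), an item $a$ that the adversary is going to collect
receives a $\theta$-token for every $\theta\le w_a$. The \emph{mass} of a family
of tokens is the integral, over $\theta$, of the number of $\theta$-tokens in
it. (All integrands are step functions with finitely many pieces.) The total
mass created equals the adversary's gain. By Lemma~\ref{lem:tokens}, applied at
each level, all of it is eventually destroyed. So it is enough to prove the
following claim:

\smallskip\noindent
$(\ast)$ The mass destroyed in each step is at most $\calR W_\ell$.

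\smallskip
Each token is either \emph{main} or \emph{extra}, and new tokens are main. We
maintain that only pending items hold tokens, and that for each pending $x$:
\begin{description}
\item{(a)} $x$ holds at most one main token at each level, and none at levels
above $v_x$;
\item{(b)} the extra tokens of $x$ have levels at most $w_x/\calR$ and total
mass at most $(w_x-v_x)/(\calR-1)$.
\end{description}
Insertions and deletions preserve these conditions. Together with
Fact~\ref{fact:basic}, they imply that $x$ holds no token of either kind above
level $v_x$.

Consider a step, and write $M=V_k$, $V=V_\ell$, $W=W_\ell$ and $s=V_{\ell-1}$.
We first apply (T2) at every level, choosing a main token whenever the earliest
holder has one at that level. There are no tokens above level $M$, so this
destroys mass at most $M$. No item before $x_i$ holds a token above level
$V_{i-1}$. Hence, if $x_i$ had a main token at such a level, that token has just
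been destroyed. This shows that (a) holds for the new virtual weights. It also
shows that the remaining main tokens of $x_\ell$ have levels at most $s$.

Next we remove all tokens from $x_\ell$. Let
\[
\theta_i=\frac{V_i-V}{\calR-1}\qquad\text{for } i=\ell,\dots,k .
\]
For each $i>\ell$, the main tokens of $x_\ell$ with levels in
$(\theta_{i-1},\theta_i]$ are moved to $x_i$, where they become extra. Their
mass is at most $(V_i-V_{i-1})/(\calR-1)$, which is exactly the increase of the
mass bound in (b) for $x_i$. By Fact~\ref{fact:basic} we have $V\ge V_i/\calR$,
so their levels are at most
\[
\theta_i\;\le\;\frac{V_i-V_i/\calR}{\calR-1}\;=\;\frac{V_i}{\calR}
\;\le\;\frac{W_i}{\calR}.
\]
Thus (b) is preserved. All other tokens of $x_\ell$ are destroyed. Altogether,
the mass destroyed in the step is at most
\[
C\;=\;M+\frac{W-V}{\calR-1}+\Bigl(s-\frac{M-V}{\calR-1}\Bigr)^{+}.
\]

\smallskip\noindent
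\mycase{1} $s\le(M-V)/(\calR-1)$. Since $M\le\calR V$, $V\le W$ and
$1/(\calR-1)\le\calR$, we get
\[
C\;\le\;\calR V+\calR(W-V)\;=\;\calR W .
\]

\smallskip\noindent
\mycase{2} $s>(M-V)/(\calR-1)$. By the choice of $\ell$,
\[
C\;=\;M+s+\frac{W-M}{\calR-1}\;\le\;f(M),
\qquad\text{where}\quad
f(z)=z+\frac{\max(W,z)}{\calR}+\frac{W-z}{\calR-1}.
\]
Fact~\ref{fact:basic} gives $W/\calR\le V\le M\le\calR V\le\calR W$. The
function $f$ is convex, and at the two ends of this range its values are
\[
f(W/\calR)=\frac{3W}{\calR}=\calR W,
\qquad
f(\calR W)=\calR W+W-W=\calR W .
\]
Therefore $C\le\calR W$, which completes the proof of $(\ast)$.
\end{proof}

The analysis of {\Shift} is tight. On two items $a\before b$ with weights
$1/\sqrt3$ and $1$, both deleted after the first step, it collects $a$.

\section{Dynamic Queues---Randomized Algorithms}

In this section $\lambda=4/7$, and each pending item $x$ is either \emph{plain},
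with $v_x=w_x$, or \emph{discounted}, with $v_x=\lambda w_x$. Items are plain
when inserted. In a step with records $x_1\before\dots\before x_k$ there are two
kinds of moves.
\begin{description}
\item{Move $(\ell)$}, for $1\le\ell\le k$: collect $x_\ell$.
\item{Move $(\ell,m)$}, for $1\le\ell<m\le k$ with $x_\ell$ and $x_m$ both
plain: collect $x_\ell$ and make $x_m$ discounted.
\end{description}
The gain $g(\alpha)$ of either move $\alpha$ is $W_\ell$.

\smallskip
\emph{Basic idea:}
Suppose that we collect $x_\ell$ while the adversary collects an earlier item.
The analysis of {\Rmix} then pays for $x_\ell$ in full, since the adversary may
collect it later. If the next record has about the same weight, we can instead
pay a $3/7$ fraction of each of the two items and leave both remainders with
that record. This saves $1/7$ of the weight. The discounted record now carries
two obligations, but it is also worth $7/4$ times its virtual weight.

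\smallskip
The algorithm randomizes so as to be safe against every choice of the adversary.
This choice is summarized by an index $i\in\{0,\dots,k\}$. Let $\delta_\ell=1$
if $x_\ell$ is discounted and $\delta_\ell=0$ otherwise. We define one cost
table for each type of adversary:
\begin{align*}
\cobl(i,(\ell))&=V_i+[i<\ell]\,V_\ell+[i\le\ell]\,\delta_\ell V_\ell,\\
\cobl(i,(\ell,m))&=V_i+[i<\ell]\,(V_\ell-\lambda V_m)^{+}+[i<m]\,(1-\lambda)V_m,\\[3pt]
\cad(i,(\ell))&=V_i+[i<\ell]\,V_\ell+\delta_\ell V_\ell,\\
\cad(i,(\ell,m))&=V_i+[i<\ell]\,(V_\ell-\lambda V_m)^{+}+(1-\lambda)V_m .
\end{align*}

\begin{lemma}\label{lem:game}
Let $(c,\calR)$ be either $(\cobl,1.52)$ or $(\cad,1.565)$. For every sequence
of $k\ge1$ records there is a probability distribution $q$ on the moves such that
\begin{equation}\label{eq:lp}
\sum_\alpha q_\alpha\,c(i,\alpha)\;\le\;\calR\sum_\alpha q_\alpha\,g(\alpha)
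\qquad\text{for all } i=0,\dots,k .
\end{equation}
\end{lemma}

The lemma is proved in the appendix. Note that (\ref{eq:lp}) is a linear program
of polynomial size.

\paragraph{Algorithm~$\Disc(c,\calR)$:}
\begin{center}
\begin{minipage}{4.5in}
\begin{tabbing}
\hspace{0.3in}\=\kill
In each step in which some item is pending:\\
\> compute the records and a distribution $q$ satisfying (\ref{eq:lp})\\
\> make a move drawn from $q$
\end{tabbing}
\end{minipage}
\end{center}

In the analysis we use a single system of tokens, in which each token has a
\emph{value} that we may decrease. Destroying a token \emph{costs} its current
value, and decreasing a value costs the amount of the decrease. We maintain the
following invariant:

\smallskip\noindent
$(\dagger)$ Only pending items hold tokens. A plain item holds at most one token
and a discounted item at most two. A token held by $x$ has value at most $v_x$.

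\subsection{Upper Bound of $1.52$ against Oblivious Adversaries}

\begin{theorem}\label{thm:obl}
Algorithm $\Disc(\cobl,1.52)$ is $1.52$-competitive for dynamic queues against
an oblivious adversary.
\end{theorem}

\begin{proof}
In (T1), each item $a$ that the adversary is going to collect receives a token
of value $w_a$. By Lemma~\ref{lem:tokens}, for every outcome of the random
choices, the total cost equals the adversary's gain.

Consider a step. If there are no tokens, let $i=0$; the step then costs nothing.
Otherwise let $i$ be the index of the earliest holder. Rule (T2) costs at most
$V_i$. After it is applied, no item before $x_i$ holds a token, and $x_i$ holds
at most $\delta_i$ tokens. Now let $\alpha$ be the algorithm's move.

\smallskip\noindent
\mycase{1} $\alpha=(\ell)$. We destroy the tokens of $x_\ell$. There are at most
$[i<\ell]+[i\le\ell]\delta_\ell$ of them, each of value at most $V_\ell$.

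\smallskip\noindent
\mycase{2} $\alpha=(\ell,m)$. Both records are plain, so $x_\ell$ holds a token
only if $i<\ell$, and $x_m$ holds one only if $i<m$. We decrease the values of
these tokens to at most $\lambda V_m$, and move the token of $x_\ell$, if any,
to $x_m$.

\smallskip
In both cases $(\dagger)$ is preserved, and the step costs at most
$\cobl(i,\alpha)$. The index $i$ is determined before $\alpha$ is drawn. Hence,
by (\ref{eq:lp}), conditioned on the past, the expected cost of the step is at
most $1.52$ times the algorithm's expected gain. The theorem follows by summing
over all steps.
\end{proof}

\subsection{Upper Bound of $1.565$ against Adaptive Adversaries}

\begin{theorem}\label{thm:ad}
Algorithm $\Disc(\cad,1.565)$ is $1.565$-competitive for dynamic queues against
an adaptive-online adversary.
\end{theorem}

\begin{proof}
The adversary's future items are no longer fixed, so we replace (T1) and (T2) as
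follows. Every inserted item $a$ receives a token of value $w_a$, and $a$ is the
\emph{owner} of this token from then on. If the token still exists when the
adversary collects $a$, it is destroyed. If it still exists when $a$ is deleted,
it is discarded at no cost. Tokens only move to later items, so a holder is
never deleted before the owner. Every item collected by the adversary has had
its whole weight charged as cost. Thus the adversary's gain is at most the total
cost.

Consider a step. If the adversary's choice destroys a token, let $x$ be its
holder and $i$ the index of $x$. This costs at most $v_x\le V_i$. If no token is
destroyed, let $i=0$. Let $\alpha$ be the algorithm's move.

\smallskip\noindent
\mycase{1} $\alpha=(\ell)$. If $i<\ell$, we destroy the tokens of $x_\ell$, at
cost at most $(1+\delta_\ell)V_\ell$. If $x=x_\ell$, we destroy its remaining
token, if any, at cost at most $\delta_\ell V_\ell$.

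Otherwise $i\ge\ell$ and $x_\ell\before x$. If $x_\ell$ holds two tokens, we
destroy one, at cost at most $\delta_\ell V_\ell$. If a token remains, we
decrease its value to at most $v_x$ and move it to $x$, which has just lost a
token. This decrease and the token destroyed by the adversary together cost at
most
\[
(V_\ell-v_x)^{+}+v_x\;=\;\max(V_\ell,v_x)\;\le\;V_i .
\]

\smallskip\noindent
\mycase{2} $\alpha=(\ell,m)$. If $i<\ell$, we decrease the tokens of $x_\ell$
and $x_m$ to at most $\lambda V_m$, and move the token of $x_\ell$, if any, to
$x_m$. If $i\ge\ell$, we first clear $x_\ell$ as in Case~1, so that the cost so
far is at most $V_i$. Then $x_m$ holds at most one token, which we decrease to
at most $\lambda V_m$, at cost at most $(1-\lambda)V_m$.

\smallskip
In both cases $(\dagger)$ is preserved, and the step costs at most
$\cad(i,\alpha)$. The adversary chooses its item before $\alpha$ is drawn, so we
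conclude by (\ref{eq:lp}) as in the previous proof.
\end{proof}

If packets are listed by deadline, with ties broken in a fixed way, the packets
that expire after a step form a prefix of the list. So both theorems apply to
packet scheduling.

\begin{corollary}
Bounded-delay packet scheduling has a $1.52$-competitive randomized algorithm
against an oblivious adversary and a $1.565$-competitive one against an
adaptive-online adversary.
\end{corollary}

\section{Final Comments}

The optimal ratio for dynamic queues is now known to lie between $\approx1.637$
and $\sqrt3$ for deterministic algorithms, between $5/4$ and $1.52$ against
oblivious adversaries, and between $4/3$ and $1.565$ against adaptive-online
adversaries. We were not able to close any of these gaps.

In the proof of Theorem~\ref{thm:det}, every inequality except
$f(W/\calR)\le\calR W$ holds for all $\calR\ge\phi$. The exception concerns an
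item that has been lowered as far as allowed and must be collected because any
further decrease would expose its extra tokens. An algorithm that comes close to
the lower bound will probably have to let such tokens be exposed, and to share
their cost among several pending items. For packet scheduling, our randomized
algorithms make no use of the actual deadlines, and it would be interesting to
know how much can be gained by using them.

\appendix

\section{Randomized Algorithms for Dynamic Queues}

Here we prove Lemma~\ref{lem:game}. Suppose that no distribution $q$ satisfies
(\ref{eq:lp}). By the minimax theorem, there is a probability distribution
$(p_0,\dots,p_k)$ such that
\begin{equation}\label{eq:dual}
\sum_{i=0}^k p_i\,c(i,\alpha)\;>\;\calR\,g(\alpha)
\qquad\text{for every move }\alpha .
\end{equation}
Let $\mu=\sum_i p_iV_i$, and for $\ell=1,\dots,k$ put
\[
u_\ell=\frac{\mu}{V_\ell},\qquad
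H_\ell=\sum_{i\ge\ell}p_i,\qquad
I_\ell=[H_{\ell+1},H_\ell],\qquad\text{with } H_{k+1}=0 .
\]
The intervals $I_\ell$ lie in $[0,1]$, have disjoint interiors, and have lengths
$p_\ell$. For either cost table, inequality (\ref{eq:dual}) for the move
$(\ell)$ gives
\begin{equation}\label{eq:plain}
u_\ell\;>\;\calR-1+H_\ell\qquad\text{if $x_\ell$ is plain,}
\end{equation}
and for a discounted $x_\ell$ it gives $u_\ell>\calR/\lambda-2>0$. In particular
$\mu>0$. Hence $u_1>\dots>u_k>0$ and
\begin{equation}\label{eq:one}
\sum_{\ell=1}^k\frac{p_\ell}{u_\ell}\;=\;1 .
\end{equation}
For each table we reach a contradiction by showing that this sum is less
than~$1$.

\subsection{Oblivious Adversaries}

Let $c=\cobl$ and $\calR=1.52$. Denote the midpoint of $I_\ell$ by $h_\ell$, and
define
\[
L_1(h)=0.52+2h,\qquad
L_2(h)=\frac{1.7+4h}{3},\qquad
L_3(h)=0.52+\frac{1+6h}{7},
\]
and $\psi=\min(L_1,L_2,L_3)$. Each $1/L_j$ is convex on $[0,1]$, so
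\begin{equation}\label{eq:mid}
\frac{p_\ell}{L_j(h_\ell)}\;\le\;\int_{I_\ell}\frac{dh}{L_j(h)}
\;\le\;\int_{I_\ell}\frac{dh}{\psi(h)}\qquad\text{for } j=1,2,3 .
\end{equation}
Since $\calR/\lambda=2.66$, inequality (\ref{eq:dual}) for the move $(\ell)$
gives
\begin{equation}\label{eq:disc}
u_\ell\;>\;0.66+H_\ell+H_{\ell+1}\;=\;0.66+2h_\ell
\qquad\text{if $x_\ell$ is discounted.}
\end{equation}

We partition the records into groups. A plain record $x_\ell$ whose successor
$x_{\ell+1}$ is discounted forms a group with this successor. Every other record
is a group by itself. We claim that, in each group, the sum of $p_\ell/u_\ell$
is at most the integral of $1/\psi$ over the intervals of the group.

\smallskip\noindent
\mycase{1} The group is a single discounted record $x_\ell$, or it is the last
record and that record is plain. Then $u_\ell>L_1(h_\ell)$, by (\ref{eq:disc})
in the first situation and by (\ref{eq:plain}) and $H_k=2h_k$ in the second. The
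claim follows from (\ref{eq:mid}).

\smallskip\noindent
\mycase{2} The group is a plain record $x_\ell$, and $x_{\ell+1}$ is also plain.
Let
\[
\gamma\;=\;\lambda(1-H_\ell)-(1-\lambda)(1-H_{\ell+1})
\;=\;\frac{1-4H_\ell+3H_{\ell+1}}{7}.
\]
Then $L_3(h_\ell)=0.52+H_\ell+\gamma$. By (\ref{eq:mid}), it suffices to show
that $u_\ell>L_3(h_\ell)$. For $\gamma\le0$ this follows from (\ref{eq:plain}),
so assume $\gamma>0$.

If $V_\ell\ge\lambda V_{\ell+1}$, then (\ref{eq:dual}) for the move
$(\ell,\ell+1)$ gives
\[
\mu\;>\;(0.52+H_\ell)V_\ell+\gamma V_{\ell+1}\;>\;L_3(h_\ell)\,V_\ell .
\]
If $V_\ell<\lambda V_{\ell+1}$, then (\ref{eq:plain}) for $x_{\ell+1}$ gives
$u_\ell>\frac74u_{\ell+1}>0.91+\frac74H_{\ell+1}$. This is enough, because
$\gamma>0$ means $H_\ell<(1+3H_{\ell+1})/4$, and therefore
$L_3(h_\ell)<0.77+\frac34H_{\ell+1}$.

\smallskip\noindent
\mycase{3} The group consists of a plain $x_\ell$ and a discounted $x_{\ell+1}$.
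Write $p,u,L$ for $p_\ell,u_\ell,L_2(h_\ell)$, and $p',u',L'$ for the same
quantities at $\ell+1$. Let
\[
b=0.66+H_{\ell+1}+H_{\ell+2},\qquad z=(0.52+H_\ell-b)^{+}.
\]
Note that $0\le z\le p$. By (\ref{eq:disc}) we have $u'>b\ge L'$. By
(\ref{eq:plain}) and $u>u'$ we have $u\ge b+z$. Since $L_2$ is linear,
$0.52+H_\ell\le b+z$ and $0.66+2H_{\ell+2}=b-p'$, we also have
\[
pL+p'L'\;=\;(p+p')\,\frac{1.7+2H_\ell+2H_{\ell+2}}{3}
\;\le\;(p+p')\Bigl(b+\frac{2z-p'}{3}\Bigr).
\]
Consequently, using $p\ge z$,
\[
p(u-L)+p'(u'-L')\;\ge\;\frac{pz+pp'-2zp'+p'^2}{3}
\;\ge\;\frac{z^2-zp'+p'^2}{3}\;\ge\;0 .
\]
As $u'\ge L'$ and $uL\ge u'L'$, this yields
\[
\frac pu-\frac pL\;=\;\frac{p(L-u)}{uL}\;\le\;\frac{p'(u'-L')}{uL}
\;\le\;\frac{p'(u'-L')}{u'L'}\;=\;\frac{p'}{L'}-\frac{p'}{u'} .
\]
So $p/u+p'/u'\le p/L+p'/L'$, and the claim follows from (\ref{eq:mid}).

\smallskip
The function $\psi$ equals $L_1$ on $[0,0.07]$, $L_2$ on $[0.07,0.202]$, and
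$L_3$ on $[0.202,1]$. Its values at $0$, $0.07$, $0.202$ and $1$ are $0.52$,
$0.66$, $0.836$ and $1.52$. Summing over the groups, we obtain
\[
\sum_{\ell=1}^k\frac{p_\ell}{u_\ell}\;\le\;\int_0^1\frac{dh}{\psi(h)}
\;=\;\frac12\ln\frac{33}{26}+\frac34\ln\frac{19}{15}+\frac76\ln\frac{20}{11}
\;<\;0.995,
\]
contradicting (\ref{eq:one}). \hfill$\Box$

\subsection{Adaptive Adversaries}

Let $c=\cad$ and $\calR=1.565$. This time we use the increasing function
\[
\psi(h)=0.565+\max\Bigl(h,\;\frac{1+3h}{7}\Bigr),
\]
whose two linear pieces meet at $h=1/4$. We claim that $u_\ell>\psi(H_\ell)$ for
every record $x_\ell$ other than the last plain record.

\smallskip\noindent
\mycase{1} $x_\ell$ is discounted. Inequality (\ref{eq:dual}) for the move
$(\ell)$ gives $u_\ell>\calR/\lambda-2+H_\ell=0.73875+H_\ell$. This exceeds
$\psi(H_\ell)$, since $\psi(h)\le0.565+\frac17+h$.

\smallskip\noindent
\mycase{2} $x_\ell$ is plain, and so is $x_m$ for some $m>\ell$. If
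$H_\ell\ge1/4$, the claim is (\ref{eq:plain}), so assume $H_\ell<1/4$. If
$V_\ell\ge\lambda V_m$, then (\ref{eq:dual}) for the move $(\ell,m)$ gives
\[
\mu\;>\;(0.565+H_\ell)V_\ell+\frac{1-4H_\ell}{7}\,V_m\;>\;\psi(H_\ell)\,V_\ell .
\]
If $V_\ell<\lambda V_m$, then
$u_\ell>\frac74u_m>\frac74\cdot0.565>0.815=\psi(1/4)>\psi(H_\ell)$.

\smallskip
Since $\psi$ is increasing, each of these records satisfies
$p_\ell/u_\ell\le\int_{I_\ell}dh/\psi(h)$.

It remains to consider the last plain record $x_\ell$, if there is one. Write
$H=H_\ell$. By (\ref{eq:plain}), for $0\le h\le H$,
\[
\frac1{u_\ell}-\frac1{\psi(h)}
\;\le\;\frac{\psi(h)-0.565-H}{(0.565+H)\,\psi(h)}
\;\le\;\frac{1}{0.565\,\psi(0)}\Bigl(\frac{1+3h}{7}-H\Bigr)^{+}.
\]
The integral of $\bigl(\frac{1+3h}{7}-H\bigr)^{+}$ over $h\in[0,H]$ equals
$H/7-11H^2/14$ for $H\le1/7$. It equals $(1-4H)^2/42$ for $1/7\le H\le1/4$, and
it vanishes for $H\ge1/4$. In all three ranges it is at most $1/154$. Therefore,
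with $\psi(0)=0.565+\frac17$,
\begin{align*}
\sum_{\ell=1}^k\frac{p_\ell}{u_\ell}
&\;\le\;\int_0^1\frac{dh}{\psi(h)}+\frac{1}{154\cdot0.565\,\psi(0)}\\
&\;=\;\frac73\ln\frac{0.815}{\psi(0)}+\ln\frac{1.565}{0.815}
+\frac{1}{154\cdot0.565\,\psi(0)}\\
&\;<\;0.329+0.653+0.017\;<\;1 .
\end{align*}
This contradicts (\ref{eq:one}) and completes the proof of
Lemma~\ref{lem:game}. \hfill$\Box$

\end{document}
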